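# Random polynomials with nearly stable coefficients and no real zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polynomial of even degree $n$ whose i.i.d. coefficients are attracted to an $\alpha$-stable law. Dembo, Poonen, Shao and Zeitouni (2002) asked how likely such a polynomial is to have no real zero when $\alpha<2$, and proposed a formula for the decay exponent in the symmetric case. We prove that this probability, and that of having $o(\log n)$ real zeros, is $n^{-b+o(1)}$. The exponent $b$ is universal, and we characterise it through stable processes. The only laws left out are those with $\alpha=1$ and an oscillating centering. For symmetric coefficients, we show that $b$ is strictly smaller than the proposed value for every $\alpha<2$, that it is continuous in $\alpha$, and that it tends to $1$ as $\alpha\to0$. The proof cuts the coefficients into blocks of random length and couples each block with a stable path independent of the past.

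## 1. Introduction

This paper is concerned with the number $Z_n$ of distinct real zeros of
$$f_n(x)=\sum_{k=0}^n a_kx^k ,$$
where the $a_k$ are i.i.d. and $n$ is even. We set $Z_n=\infty$ if $f_n\equiv0$. For centered coefficients with all moments finite, Dembo, Poonen, Shao and Zeitouni [5] proved that $\mathbb P(Z_n=0)=n^{-b+o(1)}$ with a universal $b$, now known to be $3/4$.

They also asked what happens for symmetric coefficients attracted to a stable law of index $\alpha<2$ [5, Section 1]. Their heuristic treats the four one-sided neighbourhoods of $\pm1$ as independent. It led them, with reservations, to the exponent
$$b^*(\alpha)=-4\lim_{T\to\infty}\frac1{\log T}\log\mathbb P\Big(\int_0^\infty e^{-tu}\,dY_u\ge0\ \text{ for all }t\in[1/T,1]\Big),\tag{1.1}$$
where $Y$ is a symmetric $\alpha$-stable process. Their simulations gave an exponent close to $0.86$ for Cauchy coefficients.

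We answer this question. The exponent exists and is universal. For symmetric coefficients it equals
$$b(\alpha)=-2\lim_{T\to\infty}\frac1{\log T}\log\mathbb P\Big(1+\int_0^Te^{-tu}dX_u\ge\Big|\int_0^Te^{-tu}dX'_u\Big|\ \text{ for all }t\ge0\Big),\tag{1.2}$$
where $X$ and $X'$ are independent copies of $Y$. Moreover,
$$b(\alpha)<b^*(\alpha)\qquad\text{for every }\alpha\in(0,2).$$
The prediction fails because the neighbourhoods of $1$ and $-1$ see the same large coefficients.

One step of our upper bound is stated as a coupling, following Löcherbach, Loukianova and Marini [14, Propositions 1.1 and 4.2], who used it for interacting particles. A sum of a *random* number of nearly stable variables, normalised according to that number, can be coupled with a stable variable which is independent of the number of terms and of the past. In our setting, the past chooses the length of the next block of coefficients.

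### Comments on the blocks we use

With probability about $k/m$, one of the first $k$ coefficients is large enough to fix the sign of $f_n(x)$ for all $1/m\le 1-|x|\le1/k$. This probability is a power of $k/m$, like the one we want to estimate. Large coefficients therefore cannot be discarded, and the two bounds need different blocks.

1. For the upper bound, each block is long enough for its typical fluctuations to dominate all earlier partial sums. After rescaling, every block faces the same problem, whatever happened before. This yields a supermartingale.
2. For the lower bound, the blocks are deterministic. Each receives a positive margin from its predecessor and hands a larger one to its successor.

The two resulting exponents are matched, for the limit process, by a correlation inequality.

### Bibliographical comments

The proof in [5] uses Slepian's inequality and the Komlós–Major–Tusnády approximation. Dembo and Mukherjee [4] treated Gaussian coefficients with regularly varying variances. The value $3/4$ was found by Poplavskyi and Schehr [17]; see [7] for a rigorous derivation.

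The closest result to ours is due to Ghosal and Mukherjee [8], who proved universality of the exponent under a finite variance assumption. They use blocks of deterministic, geometrically growing lengths, with weak convergence inside each block. Our lower bound shares this feature.

For $\alpha<2$, the mean of $Z_n$ has been studied since Logan and Shepp [15]. For $\mathbb P(Z_n=0)$, a lower bound $n^{-C}$ is noted in [5]. We know of no earlier proof that an exponent exists, even for exactly stable coefficients.

Positive association is a standard tool in persistence problems, see [1]. The concave majorant used in the Appendix appears, for polynomials with very heavy tails, in Kabluchko and Zaporozhets [10]. Its Markovian exploration goes back to Groeneboom [9].

### General notation

Vectors belong to $\mathbb R^d$ with $d\in\{1,2\}$, and $|\cdot|$ is the maximum norm. Inequalities and products of vectors are coordinatewise, and scalars are identified with constant vectors. The constants $c,C>0$ may change from line to line.

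A path is a càdlàg function $w$ with $w(0)=0$. A *piece* of a path is its increment process over an interval. We write
$$\|w\|_T=\sup_{u\le T}|w(u)|,\qquad D_T(w)=\sup_{u\le u'\le T}\max_i\,(w_i(u)-w_i(u')),$$
and call $D_T(w)$ the drawdown. Put
$$\tilde w_T(t)=\int_0^Tte^{-tu}w(u)\,du,\qquad \hat w_T(t)=\int_{(0,T]}e^{-tu}\,dw(u)=\tilde w_T(t)+e^{-tT}w(T).$$
For $t>0$,
$$\hat w_T(t)=\int_0^\infty te^{-tu}\,w(u\wedge T)\,du .\tag{1.3}$$
Both $|\tilde w_T|$ and $|\hat w_T|$ are at most $\|w\|_T$. If $w\ge-x$ on $[0,T]$, then
$$\hat w_T(t)\ge-x\qquad\text{and}\qquad\hat w_T(t)\ge e^{-tT}w(T)-x .\tag{1.4}$$
If $w'$ is the piece of $w$ starting at $T$, then
$$\hat w_{T+T'}(t)=\hat w_T(t)+e^{-tT}\hat w'_{T'}(t).\tag{1.5}$$

Paths on $[0,T]$ carry the Skorokhod $J_1$ topology, for which $\|w\|_T$, $D_T(w)$ and $w(T)$ are continuous. So is $w\mapsto\hat w_T$, for the uniform norm on $t\ge0$. For bounded $t$ this follows by dominated convergence. For large $t$ it holds because a convergent sequence of paths is uniformly small near $0$.

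## 2. Model, assumptions, main results and plan

### 2.1. The model

Consider the planar walk
$$\Sigma(u)=\sum_{0\le k<\lfloor u\rfloor}a_k\,\big(1,(-1)^k\big).$$
It encodes $f_n$ on $[-1,1]\setminus\{0\}$, because
$$\hat\Sigma_{n+1}(t)=e^{-t}\big(f_n(e^{-t}),\,f_n(-e^{-t})\big).\tag{2.1}$$
The region $|x|\ge1$ is described in the same way by the reversed polynomial $x^nf_n(1/x)$.

### 2.2. Assumptions

We suppose that $a_0$ is attracted to a nondegenerate stable variable $\xi$ of index $\alpha\in(0,2]$:
$$\frac{a_0+\dots+a_{m-1}}{\psi(m)}-\mu_m\Longrightarrow\xi .$$
Here $\psi$ is regularly varying with index $1/\alpha$. We take it nondecreasing and at least $1$.

**Assumption 2.1.** One of the following holds.

- **(A)** One can take $\mu_m=0$, so that $\xi$ is strictly stable.
- **(B)** $\mu_m\to+\infty$ or $\mu_m\to-\infty$.

For $\alpha<1$, case (A) always holds. For $\alpha>1$, case (A) holds if $\mathbb Ea_0=0$, and case (B) holds otherwise. For $\alpha=1$, the assumption says that $\mu_m$ has a limit in $[-\infty,\infty]$. Symmetric laws are always in case (A).

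We define a walk $S$ and a strictly stable process $L$ as follows.

- In case (A), $d=2$, $S=\Sigma$ and $L=(X+X',X-X')$. Here $X,X'$ are i.i.d. Lévy processes whose value at time $2$ has the law of $\xi$.
- In case (B), $d=1$, $S$ is the second coordinate of $\Sigma$, and $L=X$ is a symmetric $\alpha$-stable process of suitable scale. We put $X'=0$.

**Remark 2.2.** Let $W^\sigma(u)=S(\sigma u)/\psi(\sigma)$. For all $T>0$ and $p<\alpha$,
$$W^\sigma\Longrightarrow L\ \text{ on }[0,T]\text{ as }\sigma\to\infty,\qquad\sup_{\sigma\ge1}\mathbb E\|W^\sigma\|_T^p<\infty .\tag{2.2}$$
The convergence is Skorokhod's functional limit theorem [11], applied separately to the even and the odd coefficients. In case (B) their centerings cancel, up to $O(\mu_m/m)=o(1)$.

The moment bound follows from the boundedness of moments of order $p<\alpha$ in the stable limit theorem [3], together with the inequality $\mathbb P(\max_{k\le m}|s_k|>x)\le9\,\mathbb P(|s_m|>x/30)$ for partial sums of i.i.d. variables [16]. In case (B), apply these to the variables $a_{2k}-a_{2k+1}$ and to the variables $a_{2k+2}-a_{2k+1}$.

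### 2.3. Main results

Let
$$q(T)=\max_\pm\ \mathbb P\big(1\pm\hat L_T(t)\ge0\text{ for all }t\ge0\big).$$

**Theorem 2.3.** *Grant Assumption 2.1. The limit*
$$b=-2\lim_{T\to\infty}\frac{\log q(T)}{\log T}$$
*exists and belongs to $(0,2]$. For every sequence $0\le k_n=o(\log n)$, and in particular for $k_n=0$,*
$$\mathbb P(Z_n\le k_n)=n^{-b+o(1)}\qquad\text{as }n\to\infty\text{ through even integers.}$$

For symmetric coefficients, $b$ is the number $b(\alpha)$ of (1.2).

**Theorem 2.4.** *The limit (1.1) exists, and $b(\alpha)<b^*(\alpha)$ for every $\alpha\in(0,2)$. In case (B), the exponent in Theorem 2.3 is $b^*(\alpha)/2$.*

**Theorem 2.5.** *The function $b(\alpha)$ is continuous on $(0,2]$, and $b(\alpha)\to1$ as $\alpha\to0$.*

**Remark 2.6.** Since $b(2)=3/4$, every number in $[3/4,1)$ is the exponent of some symmetric law. It was shown in [5] that, for light tails, a nonzero mean halves the exponent. By Theorem 2.4, this rule fails for $1<\alpha<2$.

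### 2.4. Plan of the paper

Section 3 studies the limit process. Section 4 constructs the blocks of random length and derives an upper bound from a condition on a single stable block. Section 5 gives the lower bound and proves Theorems 2.3 and 2.4. Theorem 2.5 is proved in the Appendix.

## 3. The persistence exponent of the limit process

We use two classical facts. First, $\mathbb P(\|X\|_T<\varepsilon)>0$ for all $T,\varepsilon>0$, and the law of $X_T$ is unbounded above unless $-X$ is a subordinator [2, Chapter VIII]. Second,
$$\mathbb P(\mathcal A\cap\mathcal A')\ge\mathbb P(\mathcal A)\,\mathbb P(\mathcal A')\tag{3.1}$$
when $\mathcal A$ and $\mathcal A'$ are countable intersections of events $\{\int g\,dX\ge x\}$ with deterministic $g\ge0$. Indeed, the integrals used below are limits of nondecreasing functions of independent increments, so they are associated [6].

### 3.1. Definition of the exponent

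We say that a piece $w$ of duration $T$ *carries $x$ to $y$* if
$$x+\hat w_T(t)\ge ye^{-tT}\quad\text{for all }t\ge0 .$$
By (1.4), this holds if $w$ stays above $-x$ and ends above $y$. By (1.5), if one piece carries $x$ to $y$ and the next carries $y$ to $z$, their concatenation carries $x$ to $z$.

Let $G(T,R)$ be the open set of paths of duration $T$ which carry some $x<1$ to $R^{1/\alpha}$. Define
$$\theta=\inf\Big\{-\frac{\log\mathbb P(\pm L\in G(T,R))}{\log R}\Big\},$$
the infimum being over both signs, $T>0$ and $R>1$. By self-similarity, $\theta$ does not change when $L$ is multiplied by a nonzero constant. Thus
$$\mathbb P(xL\in G(T,R))\le R^{-\theta}\qquad\text{for all }x\ne0 .\tag{3.2}$$

**Lemma 3.1.** *If $-X$ is not a subordinator, then $\mathbb P(D_T(L)<\varepsilon,\ L_T>M)>0$ for all $T,\varepsilon,M>0$. In all cases, $\theta\le1$.*

*Proof.* The event contains $\{D_T(X)\le\varepsilon/3,\ X_T\ge M+\varepsilon,\ \|X'\|_T\le\varepsilon/4\}$. By (3.1), its probability is at least
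$$\mathbb P(\|X\|_T\le\varepsilon/6)\ \mathbb P(X_T\ge M+\varepsilon)\ \mathbb P(\|X'\|_T\le\varepsilon/4)>0 .$$
If $\alpha<2$, choose the sign so that $X$ has positive jumps. The last bound, with $T=1$, $\varepsilon=1/2$ and $M=R^{1/\alpha}$, gives $\mathbb P(L\in G(1,R))\ge c/R$.

If $\alpha=2$, the coordinates of $L$ are independent Brownian motions. By reflection, each stays above $-1/2$ on $[0,R]$ and ends above $\sqrt R$ with probability at least $cR^{-1/2}$. Hence $\mathbb P(L\in G(R,R))\ge c/R$. In both cases, let $R\to\infty$. ∎

We next relax the condition defining $G$. For $T>1$ and $M\ge1$, let $F(T,M)$ be the set of paths such that
$$\|w\|_T\le MT^{1/\alpha}\qquad\text{and}\qquad M+\tilde w_T(t)+MT^{1/\alpha}e^{-tT}\ge0\ \text{ for all }t\ge0 .$$

**Lemma 3.2.** *For every $v\in\{-1,1\}^d$,*
$$\mathbb P(vL\in F(T,M))\le C_M\max_\pm\mathbb P\big(\pm L/(2M)\in G(T,T)\big)\le C_MT^{-\theta}.$$

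*Proof.* The process $vL$ has the law of $L$ or of $-L$, so we may take $v=1$. The second condition defining $F(T,M)$ then reads
$$M+\tilde X_T(t)-|\tilde X'_T(t)|+MT^{1/\alpha}e^{-tT}\ge0\quad\text{for all }t\ge0.\tag{3.3}$$
If $-X$ is a subordinator, then $\tilde X_T\le0$, so $L\in F(T,M)$ implies $-L\in F(T,M)$. We may therefore suppose that $-X$ is not a subordinator.

Let $\mathcal A$ be the event that (3.3) holds and $|X'_T|\le MT^{1/\alpha}$. It contains $\{L\in F(T,M)\}$. Let $\mathcal A'=\{X_T\ge4MT^{1/\alpha}\}$, whose probability is positive and does not depend on $T$. Since
$$\tilde X_T(t)=\int_0^T(e^{-tu}-e^{-tT})\,dX_u$$
has a nonnegative integrand, (3.1) applies to $\mathcal A$ and $\mathcal A'$ conditionally on $X'$. On $\mathcal A\cap\mathcal A'$ we have $L_T\ge3MT^{1/\alpha}$, hence $M+\hat L_T(t)\ge2MT^{1/\alpha}e^{-tT}$. Thus $L/(2M)\in G(T,T)$, and (3.2) finishes the proof. ∎

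### 3.2. Controlling the influence of the future

The sign of $\hat w_T(t)$ depends on the whole path. The following deterministic lemma limits how often the distant future can matter.

**Lemma 3.3.** *Let $V:[0,\infty)\to[1,V^*]$ be nondecreasing, let $K>0$, and let $u_j>0$ satisfy $u_{j+1}\ge2u_j$. Call $j$ exceptional if*
$$V(u)>V(u_j)\exp(Ku/u_{j+1})\quad\text{for some }u\ge u_{j+1}.$$
*There are at most $(2/K)\log V^*$ exceptional indices.*

*Proof.* Take the first exceptional $j$ and a corresponding $u$, and put $y=u/u_{j+1}\ge1$. At most $2+\log_2y\le2y$ indices $i\ge j$ satisfy $u_i<u$, whereas $\log V$ increases by more than $Ky$ on $[u_j,u]$. Discard these indices and repeat with the next exceptional one. The successive intervals $[u_j,u]$ have disjoint interiors, so the increases add up to at most $\log V^*$. ∎

In the next statement, $(\mathcal H_u)$ is the filtration of $L$.

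**Lemma 3.4.** *Let $\lambda\in(0,1)$ and $\varepsilon,B>0$. There are $M\ge M_0\ge1$ with the following properties. Let $T\ge2$ and $s=\lceil\log_2T\rceil$. Put $H_j=M_0\vee2^{-j/\alpha}\|L\|_{2^j}$, call $j$ high if $H_j>2^{1/\alpha}M_0$, and let $\nu(i)$ be the number of high indices in $[i,s)$.*

*(i) For $0\le i\le s$,*
$$\mathbb E\big[H_s^{\alpha\lambda}\,2^{\lambda\nu(i)}\,\big|\,\mathcal H_{2^i}\big]\le2^{\varepsilon s}H_i^{\alpha\lambda}.$$

*(ii) Let $r\ge0$ be an integer with $2^r\le T$, and let $v\in\{-1,1\}^d$. Suppose that $\|L\|_T\le T^B$ and that $2+v\hat L_T(t)\ge0$ for all $t\ge2^{-r}$. Then, with at most $\varepsilon s$ exceptions, every $j\in[0,r)$ is high or satisfies $vL\in F(2^{j+1},M)$.*

*Proof.* (i) The variables $U_j=2^{-(j+1)/\alpha}\sup_{u\le2^j}|L_{2^j+u}-L_{2^j}|$ are i.i.d. and have a moment of order $\alpha\lambda$. Choose $M_0$ with $\mathbb E(1+U_0/M_0)^{\alpha\lambda}\le2^\varepsilon$. We have
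$$H_{j+1}\le(M_0\vee2^{-1/\alpha}H_j)(1+U_j/M_0)\le2^{-\mathbf 1\{j\text{ high}\}/\alpha}H_j\,(1+U_j/M_0).$$
Iterate from $i$ to $s$, raise to the power $\alpha\lambda$, and take conditional expectations.

(ii) Apply Lemma 3.3 with $V(u)=1\vee\|L\|_{u\wedge T}$, $u_j=2^j$ and $K_0=1\vee(2B/\varepsilon)$. At most $\varepsilon s$ indices are exceptional. Let $j<r$ be neither high nor exceptional, and put $T'=2^{j+1}$. Then
$$V(u)\le M_0T'^{1/\alpha}e^{K_0u/T'}\quad\text{for }u\ge T' .$$
In particular, $\|L\|_{T'}\le M_0e^{K_0}T'^{1/\alpha}$. If $t\ge2K_0/T'$, then $t\ge2^{-r}$, and (1.3) gives
$$|\hat L_T(t)-\tilde L_{T'}(t)|\le\int_{T'}^\infty te^{-tu}V(u)\,du\le2M_0e^{K_0}T'^{1/\alpha}e^{-tT'} .$$
If $t\le2K_0/T'$, then $|\tilde L_{T'}(t)|\le\|L\|_{T'}\le M_0e^{3K_0}T'^{1/\alpha}e^{-tT'}$. Hence $vL\in F(T',M)$ with $M=M_0e^{3K_0}$. ∎

### 3.3. A weighted persistence estimate

Define the closed sets
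$$A(T,K)=\{w:\ \exists v\in\{-1,1\}^d,\ \ 1+e^{-t}v\hat w_T(t)\ge0\text{ for all }t\ge K/T\},$$
$$A^*(T,K)=\{w:\ \exists v\in\{-1,1\}^d,\ \ 2+v\hat w_T(t)\ge0\text{ for all }t\ge K/T\}.$$
For $\lambda\in(0,1)$, put
$$I_\lambda(T,K)=\mathbb E\big[(T\vee\|L\|_T^\alpha)^\lambda;\ L\in A(T,K)\big],$$
and define $I^*_\lambda$ likewise with $A^*$. Let $T\ge1$. If $\|L\|_1\le1$ and the piece of $L$ starting at time $1$ lies in $A(T,K)$, then $L\in A^*(T+1,2K)$ by (1.5). Consequently,
$$\mathbb P(\|L\|_1\le1)\,I_\lambda(T,K)\le4\,I^*_\lambda(T+1,2K).\tag{3.4}$$

**Proposition 3.5.** *If $0<\lambda<\theta$, there are $C,\delta>0$ such that $I_\lambda^*(T,K)\le CKT^{-\delta}$ for all $T\ge2$ and $1\le K\le T$.*

*Proof.* Fix $\lambda'\in(\lambda,\theta)$. By Lemma 3.1, $\lambda'<1$. Put $\varepsilon=(\lambda'-\lambda)/4$ and $B=2/(\alpha(\lambda'-\lambda))$. The event $\{\|L\|_T>T^B\}$ contributes at most $T^{-2}\,\mathbb E\|L\|_T^{\alpha\lambda'}\le C/T$.

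Apply Lemma 3.4 with $\lambda',\varepsilon,B$ and $r=\lfloor\log_2(T/K)\rfloor$. Let $F_0$ be the whole space. For $i\ge1$, let $F_i$ be the event that $vL\in F(2^i,M)$ for some $v$. Then $F_i\in\mathcal H_{2^i}$, and Lemma 3.2 gives
$$\mathbb E[H_i^{\alpha\lambda'};F_i]\le C2^{-\theta i}.$$

Suppose that $L\in A^*(T,K)$ and $\|L\|_T\le T^B$. Let $i\le r$ be the last index for which $F_i$ occurs. By Lemma 3.4(ii), $\nu(i)\ge r-i-\varepsilon s$. Also, $(T\vee\|L\|_T^\alpha)^\lambda\le2^{\lambda s}H_s^{\alpha\lambda'}$. By Lemma 3.4(i), the remaining contribution is therefore at most
$$2^{\lambda s}\sum_{i=0}^r2^{\lambda'(i-r+\varepsilon s)}\,\mathbb E\big[H_s^{\alpha\lambda'}2^{\lambda'\nu(i)};F_i\big]\le C\,2^{(\lambda+2\varepsilon)s-\lambda'r}\sum_{i\ge0}2^{(\lambda'-\theta)i}\le CKT^{-2\varepsilon}.\qquad∎$$

**Proposition 3.6.** *We have $q(T)=T^{-\theta+o(1)}$.*

*Proof.* For $0<\lambda<\theta$, we have $T^\lambda q(T)\le I^*_\lambda(T,1)\le C$. This gives the upper bound.

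For the lower bound, choose a sign, $T_0$ and $R$ with $\pi=\mathbb P(\pm L\in G(T_0,R))>0$. Cut $\pm L$ into pieces of durations $T_0,T_0R,T_0R^2,\dots$. By scaling,
$$\text{the first $j$ pieces together carry $1$ to $R^{j/\alpha}$ with probability at least }\pi^j.\tag{3.5}$$
Let $j=\log T/\log R+O(1)$ be the number of complete pieces in $[0,T]$. The remaining piece has norm at most $R^{j/\alpha}$ with probability at least $\mathbb P(\|L\|_{T_0}\le1)$. Hence $q(T)\ge c\pi^j$. Now optimise over the sign, $T_0$ and $R$. ∎

## 4. Representing blocks of random length by stable paths

### 4.1. The main estimate

Fix an even integer $R\ge2$, a number $K\ge4$, and $\lambda,\eta\in(0,1)$. Put
$$\rho(w)=3\max\{R,(1+2\|w\|_R)^\alpha\},$$
$$\Gamma=\mathbb E\big[\rho(L)^\lambda\,(\mathbf 1_{A(R,K)}(L)+\eta)\big],\qquad\kappa=\lambda-\frac{24\log(1/\eta)}{\alpha K}.$$
Since $\rho(w)\le27(R\vee\|w\|_R^\alpha)$,
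$$\Gamma\le27\,I_\lambda(R,K)+27\,\eta\,\mathbb E(R\vee\|L\|_R^\alpha)^\lambda .\tag{4.1}$$

**Theorem 4.1.** *If $\Gamma<1$ and $k_n=o(\log n)$, then $\mathbb P(Z_n\le k_n)\le n^{-2\kappa+o(1)}$.*

The proof has three steps.

**Step 1.** We couple a block of random length with a stable path independent of the past.

**Step 2.** We choose the lengths and obtain a supermartingale.

**Step 3.** We show that this supermartingale is large when $f_n$ has few real zeros.

Let $A_Q$ be defined like $A(R,K)$, with $t$ restricted to $[K/R,Q]$. These sets are closed, and they decrease to $A(R,K)$ as $Q\to\infty$. Let $\rho'$ be defined like $\rho$, with an exponent $\alpha'>\alpha$ in place of $\alpha$. By dominated convergence, we can fix $Q$ and $\alpha'$ such that $\alpha'\lambda<\alpha$ and
$$\Phi=(\rho')^\lambda(\mathbf 1_{A_Q}+\eta)\quad\text{satisfies}\quad\mathbb E\,\Phi(L)<1 .$$

### 4.2. Coupling of one block

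Write $\mathcal F_m$ for the $\sigma$-field generated by $a_0,\dots,a_{m-1}$. The following is a version for paths of the construction in [14, Proposition 4.2].

**Proposition 4.2.** *There is a deterministic sequence $\epsilon(m)\to0$ with the following property. Let $N$ be a finite stopping time with even values, and let $\sigma$ be an $\mathcal F_N$-measurable positive integer. Put*
$$W(u)=\frac{S(N+\sigma u)-S(N)}{\psi(\sigma)},\qquad0\le u\le R .$$
*On an extension of the probability space there is a copy $L'$ of $L$, independent of $\mathcal F_N$ and hence of $\sigma$, such that*
$$\mathbb E\big[(\Phi(W)-\Phi(L'))^+\,\big|\,\mathcal F_N\big]=\epsilon(\sigma).$$

*Proof.* By (2.2) and Skorokhod's representation, we can realise the $W^m$ and $L$ so that $W^m\to L$ almost surely. Let $\Lambda_m$ be the joint law of $(W^m,L)$, and put $\epsilon(m)=\mathbb E(\Phi(W^m)-\Phi(L))^+$. The function $\Phi$ is upper semicontinuous, and the $\Phi(W^m)$ are uniformly integrable by (2.2). Hence $\epsilon(m)\to0$.

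By the transfer theorem [11], there are measurable maps $g_m$ such that $(W^m,g_m(W^m,U))$ has law $\Lambda_m$ when $U$ is an independent uniform variable. Put $L'=g_\sigma(W,U)$. Because $N$ is even, the conditional law of $(W,L')$ given $\mathcal F_N$ is $\Lambda_\sigma$. Its second marginal does not depend on $\sigma$, which gives the independence. ∎

We now fix an even $N_0$ so large that
$$\mathbb E[\Phi(W)\mid\mathcal F_N]\le\mathbb E\,\Phi(L)+\epsilon(\sigma)\le1\qquad\text{whenever }\sigma\ge N_0 .\tag{4.2}$$
By Potter's bounds for regularly varying functions, we may also require that
$$\psi(2x^{\alpha'}\sigma)\ge x\,\psi(\sigma)\qquad\text{for all }x\ge1,\ \sigma\ge N_0 .\tag{4.3}$$

### 4.3. Construction of the blocks

Given $N_j$, put
$$\sigma_j=\min\{m\in\mathbb N:\ m\ge N_j,\ \psi(m)\ge2\|S\|_{N_j}\},\qquad N_{j+1}=N_j+R\sigma_j .$$
Let $W_j$ be the path of Proposition 4.2 associated with $(N_j,\sigma_j)$. We have $2\|S\|_{N_{j+1}}\le\psi(\sigma_j)(1+2\|W_j\|_R)$. So (4.3) gives
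$$2\sigma_j\le\sigma_{j+1}\le\rho'(W_j)\,\sigma_j .\tag{4.4}$$
Similarly, $\sigma_0\le3N_0(1+2\|S\|_{N_0})^{\alpha'}$, so $\mathbb E\sigma_0^\lambda<\infty$. By (4.2),
$$\Pi_j=\sigma_0^\lambda\prod_{i<j}\Phi(W_i)$$
is a nonnegative supermartingale for $(\mathcal F_{N_j})_j$.

For $n\ge2N_0$, let $J=\max\{j:N_j\le n/2\}$. This is a stopping time, since $N_{j+1}$ is $\mathcal F_{N_j}$-measurable. Hence $\mathbb E\Pi_J\le C$. The variable $\Pi_J$ depends only on the $a_k$ with $k<n/2$. Finally, $\sigma_J\ge n/(2R+2)$, so (4.4) gives
$$\Pi_J\ge c\,n^\lambda\,\eta^{\#\{j<J:\ W_j\notin A_Q\}} .\tag{4.5}$$

### 4.4. Proof of Theorem 4.1

Let
$$\Omega_n=\Big\{Z_n\le k_n,\ \ \sum_{k\le n}|a_k|\le n^{6/\alpha}\Big\}.$$
The second condition fails with probability at most $(n+1)\,\mathbb P(|a_0|>n^{6/\alpha}/(n+1))\le n^{-3+o(1)}$. Since $2\kappa<2$, it suffices to bound $\mathbb P(\Omega_n)$.

On $\Omega_n$, we discard two sets of indices $j<J$.

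- We discard the exceptional indices of Lemma 3.3, applied with $V(u)=1\vee2\|S\|_{u\wedge(n+1)}$, $u_j=N_j$ and the parameter $K/2$. Their number is at most $24\log n/(\alpha K)+O(1)$.
- We discard those $j$ for which $f_n$ has a zero $\pm e^{-t/\sigma_j}$ with $t\in[K/R,Q]$. By (4.4), each zero concerns a bounded number of indices. So their number is $o(\log n)$.

We claim that $W_j\in A_Q$ for every remaining $j$. By (2.1), there is $v\in\{-1,1\}^d$ such that $v\hat S_{n+1}(\tau)>0$ for all $\tau=t/\sigma_j$ with $t\in[K/R,Q]$. For such $\tau$, write
$$\hat S_{n+1}(\tau)=\hat S_{N_j}(\tau)+e^{-\tau N_j}\psi(\sigma_j)\,\widehat{(W_j)}_R(t)+\big(\hat S_{n+1}(\tau)-\hat S_{N_{j+1}}(\tau)\big).$$
The first term has norm at most $\psi(\sigma_j)/2$, by the choice of $\sigma_j$.

For the last term, note that $\tau\ge K/N_{j+1}$ and $V(N_j)\le\psi(\sigma_j)$. Since $j$ is not exceptional, $V(u)\le\psi(\sigma_j)e^{\tau u/2}$ for all $u\ge N_{j+1}$. By (1.3), the last term has norm at most
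$$\int_{N_{j+1}}^\infty\tau e^{-\tau u}V(u)\,du\le2e^{-K/2}\psi(\sigma_j)\le\psi(\sigma_j)/2 .$$
Therefore $1+e^{-\tau N_j}v\widehat{(W_j)}_R(t)\ge0$. Since $\tau N_j\le t$, the claim follows.

By (4.5), $\Pi_J\ge n^{\kappa-o(1)}$ on $\Omega_n$, with a deterministic $o(1)$. The reversed polynomial has the same number of nonzero real zeros. So the same bound holds on $\Omega_n$ for the analogous variable built from $a_n,a_{n-1},\dots$. The two variables depend on disjoint sets of coefficients. Markov's inequality now gives $\mathbb P(\Omega_n)\le n^{-2\kappa+o(1)}$. ∎

## 5. Convergence to the limit exponent

### 5.1. The lower bound

**Proposition 5.1.** *For even $n$, we have $\mathbb P(Z_n=0)\ge n^{-2\theta-o(1)}$.*

*Proof.* Choose a sign, $T$, $R$ and $\pi$ with $0<\pi<\mathbb P(\pm L\in G(T,R))$. Replacing $a_k$ by $-a_k$ if necessary, we may suppose that the sign is $+$. In case (B), where $L$ is symmetric, we may also suppose that $\mu_m\to+\infty$. Since $L_T>0$ on $\{L\in G(T,R)\}$, the process $-X$ is not a subordinator.

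In case (B), we need to control the first coordinate of $\Sigma$ separately. At time $mu$, after division by $\psi(m)$, it equals $\mu_m\lfloor mu\rfloor/m$ plus a process converging to a Lévy process. Treating $u\le\varepsilon$ and $u>\varepsilon$ separately, we see that on $u\in[0,1]$,
$$\text{its infimum tends to $0$, its terminal value tends to $+\infty$, and its drawdown is tight,}\tag{5.1}$$
the limits being in probability.

*The growing blocks.* Put $m_j=2\lceil R^j\rceil$ and $x_j=\psi(m_j/T)$. Then $x_{j+1}/x_j\to R^{1/\alpha}$. We use (2.2), the openness of $G(T,R)$, and (5.1) in case (B). They give $M$ and $j_0$ such that the following holds for $j\ge j_0$. With probability at least $\pi$, a piece of $\Sigma$ of duration $m_j$, starting at an even time, carries $x_j$ to $x_{j+1}$ and has drawdown at most $Mx_j$.

*The first block.* The support of $a_0$ contains two points $y'<y$ with $y>0$. Choose $\ell$ with $(2\ell-1)y+y'>0$, and put
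$$p(x)=y(1+x+\dots+x^{2\ell-2})+y'x^{2\ell-1}.$$
This polynomial is positive on $[0,1]$. It is also positive on $[-1,0)$, where it equals $y(1-x^{2\ell})/(1-x)+(y-y')|x|^{2\ell-1}$. So $p\ge2\delta$ on $[-1,1]$ for some $\delta>0$.

For any $N$, with positive probability, each of the first $N$ groups of $2\ell$ coefficients is within $\delta/(2\ell)$ of the coefficients of $p$. On this event $a_0>0$, and for $|x|\le1$,
$$\sum_{k<2\ell N}a_kx^k\ge\delta\sum_{i<N}x^{2\ell i}\ge\delta N|x|^{2\ell N-1}.$$
Take $N>x_{j_0}/\delta$. Put $l_{j_0}=2\ell N$ and $l_{j+1}=l_j+m_j$. Drawdowns are subadditive, and $\sum_{i<j}x_i\le Cx_j$. Concatenating, we obtain an event $\mathcal E_j\in\mathcal F_{l_j}$ of probability at least $c\pi^j$ on which
$$a_0>0,\qquad\hat\Sigma_{l_j}(t)>x_je^{-tl_j}\ \text{ for all }t\ge0,\qquad D_{l_j}(\Sigma)\le M'x_j .$$
Here $M'$ does not depend on $j$.

*Joining the two ends.* Let $j$ be maximal with $l_j\le n/3$, and put $m=n+1-2l_j$. We require three independent events:

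- $\mathcal E_j$ holds for $a_0,a_1,\dots$;
- $\mathcal E_j$ holds for $a_n,a_{n-1},\dots$;
- the middle piece of $\Sigma$, of duration $m$, stays above $-x_j$ and ends above $M'x_j$, whether its increments are read forwards or backwards.

The ratio $x_j/\psi(m)$ is bounded above and below, and the drawdown is unchanged when the order of the increments is reversed. So the third event has probability bounded below, by Lemma 3.1, (2.2) and (5.1).

Since $n$ is even, reversal preserves the parity of indices. The last piece of $\Sigma$ therefore has drawdown at most $M'x_j$. By (1.4) and (1.5),
$$\hat\Sigma_{n+1}(t)>e^{-tl_j}\big(x_j+M'x_je^{-tm}-x_j\big)-e^{-t(l_j+m)}M'x_j=0 .$$
Thus $f_n>0$ on $[-1,1]$. The same holds for the reversed polynomial, so $Z_n=0$.

We have shown that $\mathbb P(Z_n=0)\ge c\pi^{2j}$ with $j=\log n/\log R+O(1)$. The definition of $\theta$ concludes the proof. ∎

Comparing Proposition 5.1 with Theorem 4.1 gives a criterion which involves only $L$:
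$$\Gamma<1\quad\Longrightarrow\quad\theta\ge\kappa .\tag{5.2}$$

### 5.2. Proof of Theorem 2.3

By Proposition 3.6 and Lemma 3.1, the limit $b$ exists and $b=2\theta\le2$.

We first show that $\theta>0$. Take $K=\log^2R$ and $\eta=1/8$, and define $\lambda$ by $R^\lambda=4/3$. Then $\kappa>0$ for large $R$. By scaling, $\mathbb E|\rho(L)^\lambda-4/3|\to0$ as $R\to\infty$.

The last coordinate $Y$ of $L$ is symmetric stable. Put $t_1=R^{-1/3}$, $t_2=R^{-2/3}$ and $\zeta_i=t_i^{1/\alpha}\hat Y_R(t_i)$. The contribution of $[\sqrt R,R]$ to $\zeta_1$ and that of $[0,\sqrt R]$ to $\zeta_2$ tend to $0$ in probability. So $(\zeta_1,\zeta_2)$ converges in law to a pair of independent, nondegenerate, symmetric stable variables. On $\{L\in A(R,K)\}$ we have $\pm\zeta_i\ge-e\,t_i^{1/\alpha}$ for $i=1,2$, with a common sign. Hence $\limsup\mathbb P(L\in A(R,K))\le1/2$, and
$$\limsup_{R\to\infty}\Gamma\le\tfrac43\big(\tfrac12+\tfrac18\big)<1 .$$
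By (5.2), $\theta>0$.

Now fix $0<\lambda<\theta$, and take $K=\log^2R$ and $\eta=1/R$. By (4.1), (3.4) and Proposition 3.5,
$$\Gamma\le CKR^{-\delta}+CR^{\lambda-1}\longrightarrow0,\qquad\text{while}\quad\kappa\longrightarrow\lambda .\tag{5.3}$$
Theorem 4.1 thus gives $\mathbb P(Z_n\le k_n)\le n^{-2\theta+o(1)}$. Proposition 5.1 is the matching lower bound. ∎

### 5.3. Proof of Theorem 2.4

Let $X,X'$ be i.i.d. symmetric $\alpha$-stable processes, let $L=(X+X',X-X')$, and let $Y$ be the first coordinate of $L$. Write $\theta_1$ and $\theta_2$ for the exponents of Section 3 associated with $Y$ and $L$. Then $b(\alpha)=2\theta_2$, and the exponent in case (B) is $2\theta_1$.

We have $\mathbb P(\inf_{[0,T]}Y\ge-1)\ge cT^{-1/2}$ for $T\ge 1$ [2, Chapter VIII]. So Proposition 3.6 gives $\theta_1\le1/2$.

**Lemma 5.2.** *The limit (1.1) exists, and $b^*(\alpha)=4\theta_1$.*

*Proof.* Let $p(T)$ be the probability in (1.1). The variable
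$$\zeta=\sup_{t\ge1}|\hat Y_\infty(t)|\le\sum_{k\ge0}e^{-k}\|Y\|_{k+1}$$
has a finite moment of some positive order. By scaling, there is $t_1\ge1$ such that $\sup_{t\ge t_1}|\hat Y_\infty(t)|\le1$ with probability at least $1/2$.

Put $K=\log^2T$. By scaling, (3.1) and (1.5), for large $T$,
$$\tfrac12p(T)\le\mathbb P\big(\hat Y_\infty\ge-1\text{ on }[t_1/T,\infty)\big)\le\mathbb P(Y\in A^*(T,K))+\mathbb P(e^{-K}T^{1/\alpha}\zeta>1).$$
The last term is smaller than any power of $T$. So Proposition 3.5 gives $p(T)\le T^{-\theta_1+o(1)}$.

Conversely, by Lemma 3.1, we have $\hat Y_1\ge1$ on $[0,1]$ with positive probability. Let the next $j$ pieces carry $1$ to $R^{j/\alpha}$, as in (3.5). With probability at least $1/2$, the transform of the remaining infinite piece is at least $-R^{j/\alpha}$ for all $t\ge t_1R^{-j}$. On these events, $\hat Y_\infty\ge0$ on $[t_1R^{-j},1]$. Hence $p(R^j/t_1)\ge c\pi^j$, and $p(T)\ge T^{-\theta_1-o(1)}$ by monotonicity. ∎

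It remains to prove that $\theta_2<2\theta_1$ for $\alpha<2$. We first show that (3.2) is often sharp up to a constant.

**Lemma 5.3.** *After multiplying $Y$ by a suitable positive constant, the numbers*
$$\gamma_k=2^{\theta_1k}\,\mathbb P(Y\in G(2^k,2^k))$$
*are bounded away from $0$ on a set $\mathcal I$ of positive integers with positive upper density.*

*Proof.* Take $M$ from Lemma 3.4, applied to $Y$ with $\lambda=0.9$, $\varepsilon=0.1$ and $B=2/\alpha$. Define $\gamma_k$ using $Y/(6M)$. Put
$$F_i=\{Y\in F(2^i,M)\},\qquad\mathcal P_s=\{1+\hat Y_{2^s}(t)\ge0\text{ for all }t\ge0\},$$
and let $\mathcal N$ be the number of events among $F_1,\dots,F_s$ which occur.

By Lemma 3.4(i), $\mathbb P(\nu(0)>0.8s)\le C2^{-0.62s}$. Also, $\mathbb P(\|Y\|_{2^s}>2^{Bs})\le C2^{-0.9s}$. Both are negligible compared with $\mathbb P(\mathcal P_s)$, since $\theta_1\le1/2$. Lemma 3.4(ii) with $r=s$ therefore gives
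$$\mathbb P(\mathcal P_s,\ \mathcal N\ge s/10)\ge2^{-\theta_1s-o(s)}.\tag{5.4}$$

On $F_i$, replace the piece of $Y$ on $[0,2^i]$ by an independent copy. With probability bounded below, this copy has norm at most $M2^{i/\alpha}$, and then the whole path moves by at most $2M2^{i/\alpha}$. Rescale time by $2^i$. By Lemma 3.2 and Proposition 3.6, we obtain on $F_i$
$$\mathbb P(F_{i+k}\mid\mathcal H_{2^i})\le C\,\mathbb P(Y\in F(2^k,3M))\le C\gamma_k2^{-\theta_1k},$$
$$\mathbb P(\mathcal P_s\mid\mathcal H_{2^i})\le C\,\mathbb P\big(3M+\hat Y_{2^{s-i}}(t)\ge0\text{ for all }t\big)\le2^{-\theta_1(s-i)+o(s)},$$
uniformly in $i\le s$. Also, $\mathbb P(F_k)\le C\gamma_k2^{-\theta_1k}$.

Take $s=10\ell m$ with integers $\ell,m\ge1$. Summing over the $m$-element subsets of $\{1,\dots,s\}$, we get
$$\mathbb E\Big[\binom{\mathcal N}m;\mathcal P_s\Big]\le2^{-\theta_1s+o(s)}\sum_{k_1+\dots+k_m\le s}\ \prod_{l=1}^mC\gamma_{k_l}\le2^{-\theta_1s+o(s)}\Big(Ce^{10}\sum_{k\ge1}\gamma_ke^{-k/\ell}\Big)^m .$$
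By (5.4), the left side is at least $\ell^m2^{-\theta_1s-o(s)}$. Take $m$-th roots and let $m\to\infty$. This gives $\sum_k\gamma_ke^{-k/\ell}\ge c\ell$ for every $\ell$, with $c$ independent of $\ell$.

Put $\mathcal I=\{k:\gamma_k\ge c/2\}$. Since $\gamma_k\le1$ and $\sum_{k\ge1}e^{-k/\ell}\le\ell$, we have $\sum_{k\in\mathcal I}e^{-k/\ell}\ge c\ell/2$ for every $\ell$. So $\mathcal I$ does not have density zero. ∎

*End of the proof of Theorem 2.4.* Let $\alpha<2$, and normalise $Y$ and $L$ as in Lemma 5.3. The jumps of $L$ have the form $z(\pm1,\pm1)$, with two independent fair signs. Let $\mathcal J$ be the $\sigma$-field generated by the jump times and the sizes $z>0$. Given $\mathcal J$, the two coordinates of $L$ are i.i.d. Hence $P=\mathbb P(Y\in G(T,R)\mid\mathcal J)$ satisfies
$$\mathbb EP^2=\mathbb P(L\in G(T,R))\le R^{-\theta_2}.\tag{5.5}$$
Jensen's inequality gives $\theta_2\le2\theta_1$. In particular, $\theta_1>0$.

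To make the inequality strict, we show that $P$ is correlated with many independent events. Let $Q\ge2$, $R=Q2^s$ and $T=2R$. Let $\mathcal B_i\in\mathcal J$ be the event that some jump in $(2^i,2^{i+1}]$ has size larger than $(Q^{1/\alpha}+1)2^{i/\alpha}$. These events are independent, and $\mathbb P(\mathcal B_i)\le C/Q$.

Suppose that $s=i+i'$ with $i,i'\in\mathcal I$. Cut $Y$ on $[0,T]$ into four pieces. The constants $c$ below do not depend on $Q$, $i$ or $s$.

1. The first piece has duration $2^i$. It lies in $G(2^i,2^i)$ with probability at least $c2^{-\theta_1i}$.
2. The second has duration $2^i$. Require that it has exactly one jump of the size specified in $\mathcal B_i$, that this jump is positive, and that the piece without it has norm less than $2^{i/\alpha}/2$. This has probability at least $c/Q$. The piece then carries $2^{i/\alpha}$ to $(Q2^i)^{1/\alpha}$.
3. The third has duration $R$. By scaling, it carries $(Q2^i)^{1/\alpha}$ to $R^{1/\alpha}$ with probability at least $c2^{-\theta_1i'}$.
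4. The last has duration $R-2^{i+1}\in[R/2,R]$. By Lemma 3.1 and scaling, it carries $R^{1/\alpha}$ to itself with probability at least $c$.

Together with (3.2), this yields
$$\operatorname{Cov}(P,\mathbf 1_{\mathcal B_i})\ge Q^{-1}2^{-\theta_1s}\big(c-CQ^{-\theta_1}\big).$$
Fix $Q$ so large that the right side equals $c_Q2^{-\theta_1s}$ with $c_Q>0$. Let $r(s)$ be the number of pairs $(i,i')\in\mathcal I^2$ with sum $s$. Bessel's inequality and (5.5) give
$$2^{-\theta_2s}\ge\mathbb EP^2\ge r(s)\,c_Q^2\,2^{-2\theta_1s}.$$
Since $\mathcal I$ has positive upper density, $r(s)$ is unbounded, by the pigeonhole principle. Choosing $s$ with $r(s)c_Q^2>1$ gives $\theta_2<2\theta_1$. By Lemma 5.2, this is $b(\alpha)<b^*(\alpha)$. ∎

### 5.4. Discussion of the exponent

Identity (5.5) explains the difference between (1.1) and (1.2). Condition on the sizes of the jumps and consider the probability of one-sided persistence. The true exponent comes from the second moment of this probability, whereas (1.1) comes from the square of its first moment. The regions $|x|<1$ and $|x|>1$ do decouple, which accounts for the factor $2$ in (1.2).

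We do not obtain a closed form for $b(\alpha)$ when $0<\alpha<2$. The values $b(0+)=1$ and $b(2)=3/4$, with the simulated $b(1)\approx0.86$ of [5], suggest that $b$ is decreasing. We do not prove this.

## 6. Appendix: proof of Theorem 2.5

Throughout, $L$ is the planar process of Section 5.3, and $\theta(\alpha)=b(\alpha)/2$. Criterion (5.2) applies to $L$ with any normalisation, as is seen by taking stable coefficients.

### 6.1. Continuity

Normalise $X_1$ to have characteristic function $e^{-|x|^\alpha}$, and let $\alpha_m\to\alpha\in(0,2]$. The corresponding processes $L$ converge in law. For $p<\alpha$, the $p$-th moments of $\|L\|_R$ are bounded for large $m$, by Lévy's maximal inequality.

Since the sets $G(T,R)$ are open, $\limsup\theta(\alpha_m)\le\theta(\alpha)$.

Conversely, by (5.3), there are parameters for which $\Gamma<1$ at $\alpha$ and $\kappa$ is arbitrarily close to $\theta(\alpha)$. Since $A(R,K)$ is closed, uniform integrability shows that $\Gamma<1$ at $\alpha_m$ for large $m$. By (5.2), $\liminf\theta(\alpha_m)\ge\theta(\alpha)$.

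### 6.2. A concave majorant

Let $(u_i,y_i)$ be a Poisson process on $(0,\infty)\times\mathbb R$ with intensity $e^{-y}du\,dy$, with independent marks $v_i$ uniform on $\{-1,1\}^2$. For all $\alpha\le1/2$ simultaneously, we may take
$$L_T=\sum_{u_i\le T}v_ie^{y_i/\alpha},\qquad\text{so that}\qquad\hat L_T(t/\alpha)=\sum_{u_i\le T}v_ie^{(y_i-tu_i)/\alpha}.\tag{6.1}$$
We have $\|L\|_T^\alpha\le\Xi_T:=(\sum_{u_i\le T}e^{2y_i})^{1/2}$. The variable $\Xi_T$ has the law of $T\Xi_1$, has moments of all orders less than $1$, and satisfies $\mathbb P(\Xi_1\le1)>0$. Also, $\limsup_{\alpha\to0}\|L\|_T^\alpha\le e^{h^*}$, where $h^*=\max_{u_i\le T}y_i$.

Fix $T\le\infty$ and consider the points with $u_i\le T$, together with the origin. As $t$ decreases from $\infty$ to $0$, the maximiser of $y-tu$ starts at the origin and runs through the vertices of the increasing part of their concave majorant. We find these vertices one by one, by turning a half-line clockwise about the current vertex $(u,y)$. By the strong Markov property, the points in the region not yet swept still form a Poisson process.

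Write a point as $(u+h/t,\,y+h)$, with slope $t$ and rise $h$. In these coordinates the intensity is
$$e^{-y}t^{-2}dt\cdot he^{-h}dh,\qquad h\le t(T-u).$$
So, given the slope at which the next vertex is found, its rise has density proportional to $he^{-h}$ on $[0,t(T-u)]$. Note that $\int_0^\infty e^{h/2}he^{-h}dh=4$. Let $h_k$ be the height of the $k$-th vertex. For each $v$, it follows that
$$e^{h_k/2}\,\mathbf 1\{\text{the first $k$ vertices have mark }v\}\tag{6.2}$$
is a supermartingale, also when the sweep is stopped at a prescribed slope. If $T=\infty$, then $(h_k)$ is a random walk with step density $he^{-h}$.

### 6.3. Proof that $\liminf_{\alpha\to0}\theta(\alpha)\ge1/2$

Fix $\lambda<1/2$ and a large even $R$. Put $K=\log^2R$, $T=R+1$ and $t_0=2K/T$. Sweep down to the slope $t_0$. Let $h$ be the height of the last vertex found, with $h=0$ if there is none. Let $\mathcal A$ be the event that all the vertices found have the same mark. By (6.2), $\mathbb E[e^{h/2};\mathcal A]\le4$.

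Each vertex found is the unique maximiser, with a positive value, for some $t>t_0$. Its term dominates (6.1) as $\alpha\to0$. So, outside $\mathcal A$, we have $L\notin A^*(T,2K/\alpha)$ for small $\alpha$. By Fatou's lemma, and then by conditioning on the sweep,
$$\limsup_{\alpha\to0}I^*_\lambda(T,2K/\alpha)\le\mathbb E[(T\vee e^{h^*})^\lambda;\mathcal A]\le\mathbb E[e^{\lambda h}+CT^\lambda;\mathcal A].$$

Since $h\ge\max_{u_i\le T}(y_i-t_0u_i)$, we have $\mathbb P(e^h\le T^{1-\varepsilon})\le\exp(-cT^\varepsilon/K)$. On the complementary event,
$$e^{\lambda h}+CT^\lambda\le CT^{\varepsilon-(1-\varepsilon)(1/2-\lambda)}e^{h/2}.$$
Taking $\varepsilon$ small, we see that the above upper limit tends to $0$ as $R\to\infty$.

Now use the parameters $R$, $K/\alpha$, $\lambda$ and $\eta=1/R$ in Section 4.1. By (4.1), (3.4) and the bounds on $\Xi$, we have $\Gamma<1$ for large $R$ and all sufficiently small $\alpha$. Here $\kappa=\lambda-24/\log R$, so (5.2) proves the claim.

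### 6.4. Proof that $\limsup_{\alpha\to0}\theta(\alpha)\le1/2$

Call a point *good* if it is the origin or has mark $(1,1)$. Call all other points *bad*, and add one more bad point at $(R,\log R)$. Let $g(t)$ and $\beta(t)$ be the maxima of $y-tu$ over the good and the bad points with $u\le R$. Put
$$\mathcal G=\{g(t)>\beta(t)\text{ for all }t\ge0\}.$$

Both functions are continuous, $g\ge0$, and $\beta(t)\to-\infty$. So on $\mathcal G$ we have $g-\beta\ge\delta$ for some random $\delta>0$, and
$$\sum_{\rm bad}e^{(y-tu-g(t))/\alpha}\le e^{-\delta(1/\alpha-2)}(\Xi_R^2+R^2)\longrightarrow0$$
uniformly in $t$. By (6.1), $L\in G(R,R)$ for small $\alpha$. By Fatou's lemma, it therefore suffices to prove that $\mathbb P(\mathcal G)\ge R^{-1/2-o(1)}$.

Put $K=\log^2R$ and $t_0=K/R$. Write $\mathcal G=\mathcal G_1\cap\mathcal G_2$, according to whether $t\le t_0$ or $t\ge t_0$. Both events are increasing in the good points and decreasing in the bad ones. The Harris inequality for Poisson processes [13, Theorem 20.4] gives $\mathbb P(\mathcal G)\ge\mathbb P(\mathcal G_1)\mathbb P(\mathcal G_2)$.

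The event $\mathcal G_1$ occurs if there is a good point in $(0,1/t_0]\times(\log R+1,\infty)$ and no bad point in $(0,R]\times(\log R,\infty)$. Hence $\mathbb P(\mathcal G_1)\ge c/K$.

For $\mathcal G_2$, sweep the Poisson points with $T=\infty$, and let $\tau$ be the first $k$ with $h_k>\log R$. The first $\tau$ vertices are good with probability $\mathbb E4^{-\tau}$. Tilt the walk by the martingale $4^{-k}e^{h_k/2}$. Its steps become sums of two exponential variables of mean $2$, so the overshoot $h_\tau-\log R$ has mean at most $4$. By Jensen's inequality,
$$\mathbb E4^{-\tau}=\widetilde{\mathbb E}\,e^{-h_\tau/2}\ge e^{-2}R^{-1/2}.$$
With conditional probability at least $e^{-1}$, no further point lies in $(0,R]\times(\log R,\infty)$. All vertices with $u\le R$ are then good.

Outside an event of probability at most $Re^{-K}$, every point with $u>R$ satisfies $y<t_0u$. In that case, for $t\ge t_0$, all maximisers of $y-tu$ lie in $[0,R]$, and so they are good. The added point has value at most $\log R-K<0$. Hence $\mathbb P(\mathcal G_2)\ge cR^{-1/2}$ for large $R$.

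We conclude that $\theta(\alpha)\to1/2$, that is, $b(\alpha)\to1$. ∎
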